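# A doubly logarithmic matching bound for the regularity of edge ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hà and Van Tuyl proved that the regularity of $S/I(G)$ is at most the matching number $\alpha'$ of the graph $G$. We prove that it is $O(\nu^2\log\log(\alpha'+2))$, where $\nu$ is the induced matching number, for every graph and over every field. For $\nu=1$ this improves the logarithmic bound of Dao, Huneke and Schweig, and removes the Cohen–Macaulay hypothesis from the doubly logarithmic bound of Constantinescu, Kahle and Varbaro. We also prove a logarithmic bound that is linear in $\nu$. Finally, we construct graphs with $\nu=1$ and at most $n$ vertices whose regularity is $(1-o(1))\log_2\log_2\log_2 n$.

## 1. Introduction

Let $G$ be a finite simple graph on $n$ vertices, with edge ideal $I(G)\subseteq S=\Bbbk[x_1,\dots,x_n]$, where $\Bbbk$ is any field. Put $\operatorname{reg}(G)=\operatorname{reg}S/I(G)$. We write

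- $\nu$ for the induced matching number (the maximum number of pairwise 3-disjoint edges, in the language of [HVT]);
- $\mu$ for the minimum size of a maximal matching, and $\alpha'$ for the matching number;
- $\tau=\operatorname{ht}I(G)$ for the vertex cover number;
- $\Delta$ for the maximum degree, and $\omega$ for the clique number.

Then $\nu\le\mu\le\alpha'\le\tau\le2\mu$. A graph is *gap-free* if $\nu\le1$. Equivalently, $I(G)$ has linear first syzygies.

### Previous results

Katzman [K] proved the lower bound, and Hà and Van Tuyl [HVT] the upper bound, in
$$\nu\le\operatorname{reg}(G)\le\alpha'.$$
Woodroofe [Wo] replaced $\alpha'$ by $\mu$, and more generally by the co-chordal cover number. Seyed Fakhari and Yassemi [SY] refined $\mu$ by packing pentagons as well as edges. The case of equality $\operatorname{reg}(G)=\alpha'$ is described in [BC, T]. Bıyıkoğlu and Civan [BC] proved that $\operatorname{reg}(G)\le\nu\Delta$.

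More is known for gap-free graphs. Dao, Huneke and Schweig [DHS] proved
$$\operatorname{reg}(G)\le\log_{5/2}(\Delta/2)+2,$$
and Blekherman and Jung [BJ] improved the constant in the resulting $O(\log n)$ bound. Constantinescu, Kahle and Varbaro obtained $O(\log\log n)$ under extra hypotheses on the independence complex: that it has no free faces of codimension one [CKV1], or that it has top-dimensional homology or is Cohen–Macaulay [CKV2]. They point out in [CKV1] that their argument does not readily extend to the general case. There, the best bound I know of is logarithmic.

The regularity of gap-free graphs is unbounded, by constructions of Januszkiewicz–Świątkowski [JS] and Osajda [O]; see [BC, CKV1, CKV2]. The bound in [CKV2] on the number of vertices needed for regularity $r$ is a tower of exponentials whose height grows with $r$.

### New results

In Theorems 1–3, $G$ has at least one edge. The main result is the following.

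**Theorem 1.** *For every graph $G$,*
$$\operatorname{reg}(G)\le 3\nu+2\nu(2\nu+1)\,\ln\log_2(\tau+1).$$
*In particular, one may replace $\tau$ by $2\mu$ or by $2\alpha'$.*

So for each fixed $\nu$, the linear dependence on the matching number in the Hà–Van Tuyl theorem becomes doubly logarithmic. For gap-free graphs, the clique number can replace the matching number.

**Theorem 2.** *If $G$ is gap-free, then*
$$\operatorname{reg}(G)\le 1+\log_{4/3}\bigl(2\log_2\min\{n,\omega^3\}\bigr).$$

The next bound is the better one when $\nu$ is large.

**Theorem 3.** *For every graph $G$,*
$$\operatorname{reg}(G)\le\nu+2\nu\ln\frac{\tau+\nu}{2\nu}\le\nu\,(1+2\ln\Delta).$$

This is smaller than $\mu$ whenever $\mu\ge5\nu$, and smaller than $\nu\Delta$ whenever $\Delta\ge4$.

In the other direction, we replace the tower by a triple exponential.

**Theorem 4.** *For every $r\ge2$ there is a gap-free graph $G_r$ with at most $2^{r^{3\cdot2^{r-1}}}$ vertices such that $\operatorname{reg}(G_r)=r$ over every field.*

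Let $R(\nu,m)$ be the largest regularity of a graph with induced matching number at most $\nu$ and matching number at most $m$. Regularity is additive over disjoint unions. Theorem 1, together with $\nu$ disjoint copies of $G_r$, therefore gives
$$(\nu-o(1))\log_2\log_2\log_2m\;\le\;R(\nu,m)\;\le\;(4\nu^2+2\nu+o(1))\ln\ln m$$
for fixed $\nu\ge1$ and $m\to\infty$. I do not know the true order of growth between these two bounds.

The idea behind Theorem 1 is that, in a graph which is minimal for its regularity, each vertex is the intersection of $\nu+1$ maximal independent sets in many ways. This forces the number of maximal independent sets to be doubly exponential in the regularity. On the other hand, that number is polynomial in $\tau$.

## 2. Preliminaries

We write $N(\cdot)$ and $N[\cdot]$ for open and closed neighbourhoods. Let $\operatorname{Ind}(G)$ be the complex of independent sets of $G$, and put $\widetilde H_j(G)=\widetilde H_j(\operatorname{Ind}(G);\Bbbk)$. The graph with no vertices has $\widetilde H_{-1}=\Bbbk$. Hochster's formula gives
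$$\operatorname{reg}(G)=\max\{r:\widetilde H_{r-1}(H)\ne0\text{ for some induced subgraph }H\text{ of }G\}.\tag{1}$$
The deletion and the link of a vertex $v$ give an exact sequence
$$\widetilde H_j(G-v)\longrightarrow\widetilde H_j(G)\longrightarrow\widetilde H_{j-1}(G-N[v]).\tag{2}$$

For $r\ge1$, call $G$ *$r$-critical* if $\operatorname{reg}(G)\ge r$ and every proper induced subgraph has regularity less than $r$. Such a graph has an edge. Every graph of regularity at least $r$ has an $r$-critical induced subgraph. This reduction appears in [DHS] as "trimming" and in [BC] through "prime graphs".

**Lemma 2.1.** *If $G$ is $r$-critical, then $\widetilde H_{r-2}(G-N[v])\neq0$ for every vertex $v$. In particular, $\operatorname{reg}(G-N[v])\ge r-1$.*

*Proof.* By (1) and minimality, $\widetilde H_j(G)\ne0$ for some $j\ge r-1$, and $\widetilde H_j(G-v)=0$. By (2), $\widetilde H_{j-1}(G-N[v])\ne0$. Minimality now forces $j=r-1$. ∎

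A set $W$ *dominates* a set $A$ if every vertex of $A$ has a neighbour in $W$.

**Lemma 2.2.** *Let $A$ and $W$ be disjoint independent sets such that $W$ dominates $A$. Then some subset of $W$ with at most $\nu(G)$ elements dominates $A$.*

*Proof.* Take a minimal subset $W'\subseteq W$ dominating $A$. Each $w\in W'$ has a neighbour $a_w\in A$ that is adjacent to no other vertex of $W'$. The edges $wa_w$ form an induced matching. ∎

Let $M(G)$ be the number of maximal independent sets of $G$. We use two elementary facts.

- If $H$ is an induced subgraph of $G$, then $M(H)\le M(G)$. Indeed, distinct maximal independent sets of $H$ extend to distinct ones of $G$.
- An independent set $A$ lies in exactly $M(G-N[A])$ maximal independent sets of $G$.

Part (a) of the next lemma is due to Alekseev [A]; see also Balas and Yu [BY]. We include the proof.

**Lemma 2.3.** *Suppose that $G$ has $n\ge1$ vertices and $\nu(G)\le\nu$, where $\nu\ge1$. Then*

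(a) $M(G)\le n^{2\nu}$;

(b) $M(G)\le(\tau(G)+1)^{3\nu}$.

*Proof.* (a) Fix a vertex $v$. There are at most $M(G-v)$ maximal independent sets $F$ for which $F\setminus\{v\}$ is maximal in $G-v$. Any other $F$ contains $v$, and some $w\in N(v)$ has no neighbour in $F\setminus\{v\}$. In that case $F\setminus\{v\}$ is a maximal independent set of $G-N[\{v,w\}]$. Hence
$$M(G)\le M(G-v)+\sum_{w\in N(v)}M(G-N[\{v,w\}]).$$
The number of induced matchings, including the empty one, satisfies this recursion with equality. By induction $M(G)$ is at most that number, which is at most $(1+|E(G)|)^\nu\le n^{2\nu}$.

(b) Let $C$ be a minimum vertex cover, and let $U$ be its complement, which is independent. We may assume $C\neq\emptyset$. Let $F$ be a maximal independent set of $G$. Choose a maximal independent set $A$ of $G[C]$ containing $F\cap C$. By Lemma 2.2, choose $W\subseteq F\cap C$ with $|W|\le\nu$ that dominates $U\cap N(F\cap C)$. Maximality of $F$ gives
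$$F\cap U=U\setminus N(W),\qquad F\cap C=A\setminus N(F\cap U).$$
So $(A,W)$ determines $F$. There are at most $|C|^{2\nu}$ choices of $A$, by (a), and at most $(|C|+1)^\nu$ choices of $W$. ∎

## 3. Proof of Theorem 1

The following lemma is the key step.

**Lemma 3.1.** *Let $G$ be $r$-critical with $r\ge2$. Let $K$ be an independent set and let $v\in K$. Then there is a set $W\subseteq V(G)\setminus N[v]$ with $|W|\le\nu(G)$ such that $W$ dominates $K\setminus\{v\}$ and*
$$\operatorname{reg}(G-N[\{v,w\}])\ge r-2\quad\text{for every }w\in W.$$

*Proof.* Put $A=K\setminus\{v\}$. If $A$ is empty, take $W=\emptyset$. So assume $A\neq\emptyset$. Call a vertex $w$ of $G-N[v]$ *good* if it satisfies the displayed inequality, and *bad* otherwise.

Suppose that $H$ is an induced subgraph of $G-N[v]$ with $\widetilde H_{r-2}(H)\ne0$, and that $w\in V(H)$ is bad. The graph $H-N_H[w]$ is an induced subgraph of $G-N[\{v,w\}]$, so $\widetilde H_{r-3}(H-N_H[w])=0$ by (1). It follows from (2) that $\widetilde H_{r-2}(H-w)\ne0$.

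Start from $G-N[v]$, which has $\widetilde H_{r-2}\neq0$ by Lemma 2.1, and delete the bad vertices outside $A$ one at a time. We obtain an induced subgraph $H$ such that $A\subseteq V(H)$, every vertex of $H$ outside $A$ is good, and $\widetilde H_{r-2}(H)\ne0$.

For $a\in A$, let $X_a=\operatorname{Ind}(H-N_H(a))$ be the closed star of $a$ in $\operatorname{Ind}(H)$. For nonempty $B\subseteq A$ we have
$$\bigcap_{a\in B}X_a=\operatorname{Ind}(H-N_H(B)).$$
Since $B$ is independent, this complex is a cone with apex any element of $B$. By Mayer–Vietoris, $\bigcup_{a\in A}X_a$ is acyclic. It is therefore a proper subcomplex of $\operatorname{Ind}(H)$.

Choose an independent set $W_0$ of $H$ that lies in no $X_a$. Then $W_0$ dominates $A$. Being independent, $W_0$ is disjoint from $A$, so all its vertices are good. Lemma 2.2 gives the required subset $W\subseteq W_0$. ∎

Fix $\nu\ge1$. For each $r\geq0$ for which such graphs exist, define
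$$m_r=\min\{M(G):\nu(G)\le\nu,\ \operatorname{reg}(G)\ge r\}.$$
The sequence is nondecreasing, and $m_0=1$. For $r\ge1$ the minimum is attained by an $r$-critical graph. By Lemma 2.1, in any $r$-critical graph with induced matching number at most $\nu$,
$$\text{every vertex lies in at least }m_{r-1}\text{ maximal independent sets.}\tag{3}$$
Applying (3) to the two ends of an edge gives $m_r\ge2m_{r-1}$. Hence $m_r\ge2^r$.

**Proposition 3.2.** *Let $G$ be an $r$-critical graph on $n$ vertices, with $r\ge2$ and $\nu(G)\le\nu$. Then*
$$M(G)^{\nu+1}\ge n\,m_{r-1}\,m_{r-2}^{\,\nu}.$$

*Proof.* Fix a vertex $v$. We count tuples $(F_0,\dots,F_\nu)$ of maximal independent sets with
$$F_0\cap F_1\cap\dots\cap F_\nu=\{v\}.$$
By (3), there are at least $m_{r-1}$ choices of $F_0\ni v$. For each of them, apply Lemma 3.1 with $K=F_0$ to obtain $W=\{w_1,\dots,w_k\}$, where $k\le\nu$.

For $1\le i\le k$, choose any $F_i\supseteq\{v,w_i\}$. There are $M(G-N[\{v,w_i\}])\ge m_{r-2}$ choices. For $k<i\le\nu$, choose any $F_i\ni v$. There are at least $m_{r-1}\ge m_{r-2}$ choices.

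Every vertex of $F_0\setminus\{v\}$ is adjacent to some $w_i$, and so is missing from $F_i$. Thus the intersection is $\{v\}$. We have found at least $m_{r-1}m_{r-2}^{\,\nu}$ tuples for each $v$, and different vertices give different tuples. ∎

*Proof of Theorem 1.* Put $\nu=\nu(G)$ and $y_r=\log_2m_r$. Apply Proposition 3.2 to an $r$-critical graph attaining $m_r$. By Lemma 2.3(a), that graph has at least $m_r^{1/(2\nu)}$ vertices. Therefore
$$\Bigl(\nu+1-\frac1{2\nu}\Bigr)y_r\ge y_{r-1}+\nu\,y_{r-2}\qquad(r\ge2).\tag{4}$$

Let $\kappa=2\nu(2\nu+1)$. We claim that
$$y_r\ge3\nu\,e^{(r-3\nu)/\kappa}\qquad(r\ge3\nu).\tag{5}$$
For $r=3\nu$ and $r=3\nu+1$, this follows from $y_r\ge r$ and
$$e^{1/\kappa}\le1+\frac2\kappa\le1+\frac1{3\nu}.$$
The induction step follows from (4), because
$$e^{-1/\kappa}+\nu e^{-2/\kappa}\ge\nu+1-\frac{1+2\nu}{\kappa}=\nu+1-\frac1{2\nu}.$$

Now let $r=\operatorname{reg}(G)$. If $r<3\nu$, the theorem holds because $\tau\ge1$. Otherwise (5) and Lemma 2.3(b) give
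$$3\nu\,e^{(r-3\nu)/\kappa}\le\log_2M(G)\le3\nu\log_2(\tau+1).$$
Thus $r\le3\nu+\kappa\ln\log_2(\tau+1)$. ∎

## 4. Gap-free graphs

In this section $m_r$ is defined with $\nu=1$. We write $\alpha$ for the independence number.

**Lemma 4.1.** *If $G$ is gap-free and $r$-critical with $r\ge2$, then $\alpha\le\omega$ and $n\le\omega^3$.*

*Proof.* Let $K$ be an independent set with $|K|\ge2$. By Lemma 3.1, for each $v\in K$ there is a vertex $w_v\notin K$ with $N(w_v)\cap K=K\setminus\{v\}$. These vertices are distinct.

For distinct $u,v\in K$, the disjoint edges $uw_v$ and $vw_u$ do not form an induced matching. The only possible edge between them is $w_uw_v$. So the vertices $w_v$ form a clique, and $\alpha\le\omega$.

By Wagon's theorem [Wa], a gap-free graph has chromatic number at most $\binom{\omega+1}2$. Hence $n\le\alpha\binom{\omega+1}2\le\omega^3$. ∎

*Proof of Theorem 2.* Let $r\ge2$, and consider a gap-free $r$-critical graph attaining $m_r$, with invariants $n,\alpha,\omega$. Applying (3) to the vertices of a maximum clique gives
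$$m_r\ge\omega\,m_{r-1}\ge\alpha\,m_{r-1}.$$
Counting incidences between vertices and maximal independent sets gives $\alpha\,m_r\ge n\,m_{r-1}$. Multiply these two inequalities and use Lemma 2.3(a):
$$m_r^2\ge n\,m_{r-1}^2\ge m_r^{1/2}m_{r-1}^2.$$
So $m_r\ge m_{r-1}^{4/3}$. Since $m_1=2$, we obtain $\log_2m_r\ge(4/3)^{r-1}$.

Now let $G$ be any gap-free graph of regularity $r$. The case $r=1$ is trivial. For $r\ge2$, an $r$-critical induced subgraph of $G$ has at most $t=\min\{|V(G)|,\omega(G)^3\}$ vertices, by Lemma 4.1. Lemma 2.3(a) gives $m_r\le t^2$. Hence $(4/3)^{r-1}\le2\log_2t$. ∎

**Corollary 4.2.** *For $n\ge2$ put $b(n)=1+\log_{4/3}(2\log_2n)$.*

(a) *If $I\subseteq S$ is a quadratic monomial ideal with linear first syzygies, then $\operatorname{reg}S/I\le b(2n)$.*

(b) *If $I\subseteq S$ is a squarefree monomial ideal of height two and $S/I$ satisfies Serre's condition $S_2$, then $\operatorname{pd}S/I\le b(n)+1$.*

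(c) *A hyperbolic right-angled Coxeter group with $n$ Coxeter generators has virtual cohomological dimension at most $b(n)$.*

*Proof.* (a) The polarization of $I$ is the edge ideal of a gap-free graph on at most $2n$ vertices.

(b) By theorems of Yanagawa and Terai (see [DHS, §2]), the Alexander dual $I^\vee$ is the edge ideal of a gap-free graph, and $\operatorname{pd}S/I=\operatorname{reg}I^\vee$.

(c) The nerve of the group is $\operatorname{Ind}(G)$ for a gap-free graph $G$. By [CKV2], the virtual cohomological dimension is the maximum of $\operatorname{reg}(G)$ over all fields. ∎

The corresponding bounds in [DHS] and [CKV2] are logarithmic in $n$.

A recent preprint of Dupont García [D] shows that, for gap-free $G$, the power $I(G)^q$ has a linear resolution exactly when $q\ge\operatorname{reg}(G)$. Combined with Theorem 2, that result gives a linear resolution for every $q\ge b(n)$.

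## 5. Proof of Theorem 3

**Lemma 5.1.** *Let $G$ have an edge, and suppose $\nu(G)\le\nu$. Let $C$ be a minimum vertex cover, and put $d=\max_{v\in V(G)}|N[v]\cap C|$. Then*
$$\max\Bigl\{1,\frac{|C|+\nu}{2\nu}\Bigr\}\le d\le\Delta.$$

*Proof.* The set $U=V(G)\setminus C$ is independent. By minimality of $C$, every vertex of $C$ has a neighbour in $U$. This gives $1\le d\le\Delta$.

Start with $C_0=C$ and $U_0=U$. We maintain the property that $U_s$ dominates $C_s$. While $C_s\ne\emptyset$, choose $c_s\in C_s$ with the fewest neighbours in $U_s$, and let $u_s$ be one of those neighbours. Put
$$C_{s+1}=C_s\setminus(N[c_s]\cup N(u_s)),\qquad U_{s+1}=U_s\setminus N(c_s).$$
Suppose some $c\in C_{s+1}$ has no neighbour in $U_{s+1}$. Then $N(c)\cap U_s\subseteq N(c_s)\cap U_s$, and equality holds by the choice of $c_s$. So $c\in N(u_s)$, a contradiction. The property is therefore maintained.

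The edges $c_su_s$ form an induced matching, so there are at most $\nu$ steps. Each step removes at most $2d-1$ vertices of $C$, since $c_s$ lies in both $N[c_s]$ and $N(u_s)$. Hence $|C|\le\nu(2d-1)$. ∎

*Proof of Theorem 3.* We use a concave potential, as in the bootstrapping argument of [DHS, §4]. Fix $\nu\ge1$ and put
$$h(x)=\int_0^x\min\Bigl\{1,\frac{2\nu}{t+\nu}\Bigr\}\,dt\qquad(x\ge0).$$
This function is increasing and concave. For $x\ge\nu$ it equals $\nu+2\nu\ln\frac{x+\nu}{2\nu}$.

We show by induction on $r$ that $\nu(G)\le\nu$ and $\operatorname{reg}(G)\ge r$ imply $h(\tau(G))\ge r$. This is clear for $r=0$. For $r\ge1$ we may assume that $G$ is $r$-critical. Let $v$ attain the maximum $d$ in Lemma 5.1, so that $d\,h'(\tau)\ge1$. The graph $G-N[v]$ has a vertex cover of size $\tau-d$, and its regularity is at least $r-1$. By induction and concavity,
$$r-1\le h(\tau-d)\le h(\tau)-d\,h'(\tau)\le h(\tau)-1.$$

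Taking $\nu=\nu(G)\le\tau(G)$ gives the first inequality of the theorem. The second follows from Lemma 5.1. ∎

## 6. Proof of Theorem 4

We construct a finite $p$-group with commuting retractions and take a graph of cosets. The use of coset complexes of finite groups with retractions goes back to Januszkiewicz and Świątkowski [JS]. To control the size, we obtain the group from a Lie algebra whose dimension roughly squares at each step.

Fix $r\ge2$ and a prime $p$ with $2^{r-1}<p<2^r$.

### 6.1. A Lie algebra

Let $\mathfrak f$ be the free Lie algebra over $\mathbb F_p$ on $e_1,\dots,e_r$, with its natural $\mathbb N^r$-grading. For $J\subseteq[r]=\{1,\dots,r\}$, let $\mathfrak f_J$ be the subalgebra generated by the $e_j$ with $j\in J$.

Let $\rho_i$ be the endomorphism that kills $e_i$ and fixes the other generators. Let $\partial_i$ be the derivation that multiplies the component of multidegree $\gamma$ by $\gamma_i$. Both maps preserve every graded ideal. The $\rho_i$ are commuting idempotents.

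Fix $i<j$. Let $\mathfrak f$ act on $\mathfrak f\otimes\mathfrak f$ by
$$x\cdot(u\otimes v)=[\rho_ix,u]\otimes v+u\otimes[\rho_jx,v].$$
Put $\varphi=\partial_j\rho_i$ and $\psi=\partial_i\rho_j$, and define
$$c(x,y)=\varphi(x)\otimes\psi(y)-\varphi(y)\otimes\psi(x).$$

**Lemma 6.1.** *There is a linear map $\theta_{ij}:\mathfrak f\to\mathfrak f\otimes\mathfrak f$, preserving multidegrees, such that $\theta_{ij}(e_k)=0$ for all $k$ and*
$$\theta_{ij}([x,y])=x\cdot\theta_{ij}(y)-y\cdot\theta_{ij}(x)+c(x,y).\tag{6}$$
*Moreover, $\theta_{ij}(\mathfrak f_J)\subseteq\mathfrak f_{J\setminus\{i\}}\otimes\mathfrak f_{J\setminus\{j\}}$, and $\theta_{ij}(\mathfrak f_J)=0$ unless $i,j\in J$.*

*Proof.* Write $xu=[\rho_ix,u]$ in the first tensor factor and $xv=[\rho_jx,v]$ in the second. Then $\varphi([x,y])=x\varphi(y)-y\varphi(x)$, and likewise for $\psi$. Consequently, the cyclic sums $\sum x\cdot c(y,z)$ and $\sum c([x,y],z)$ both equal
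$$\sum_{\rm cyc}\bigl(x\varphi(y)\otimes\psi(z)-x\varphi(z)\otimes\psi(y)+\varphi(y)\otimes x\psi(z)-\varphi(z)\otimes x\psi(y)\bigr).$$
Thus $c$ is a 2-cocycle, namely the cup product of $\varphi$ and $\psi$. So $\mathfrak f\oplus(\mathfrak f\otimes\mathfrak f)$ is a Lie algebra under
$$[(x,m),(y,m')]=\bigl([x,y],\ x\cdot m'-y\cdot m+c(x,y)\bigr).$$
The homomorphism from $\mathfrak f$ that sends $e_k$ to $(e_k,0)$ has the form $x\mapsto(x,\theta_{ij}(x))$. This gives (6).

The other assertions follow from (6) by induction on bracket length. For the last one, note that $\psi$ vanishes on $\mathfrak f_J$ if $i\notin J$, and $\varphi$ vanishes on $\mathfrak f_J$ if $j\notin J$. ∎

Define $\mathfrak r_1=[\mathfrak f,\mathfrak f]$ and, recursively,
$$T_k=\mathfrak r_k\otimes\mathfrak f+\mathfrak f\otimes\mathfrak r_k,\qquad \mathfrak r_{k+1}=\{y\in\mathfrak r_k:\theta_{ij}(y)\in T_k\text{ for all }i<j\}.$$
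By induction, each $\mathfrak r_k$ is a graded ideal. Indeed, the $\theta_{ij}$ preserve multidegrees, and for $y\in\mathfrak r_{k+1}$ all three terms on the right of (6) lie in $T_k$.

Put $L_k=\mathfrak f/\mathfrak r_k$ and $L=L_r$. The maps $\theta_{ij}$ embed $\mathfrak r_k/\mathfrak r_{k+1}$ in a direct sum of $\binom r2$ copies of $L_k\otimes L_k$, preserving degrees. Hence $L_k$ vanishes in total degrees above $2^{k-1}$, and
$$\dim L_{k+1}\le\dim L_k+\tbinom r2(\dim L_k)^2\le r^2(\dim L_k)^2.$$
Since $\dim L_1=r$, it follows that
$$r^2\dim L\le r^{3\cdot2^{r-1}}.\tag{7}$$

**Lemma 6.2.** *If $k\ge1$ and $|J|\le k$, then $\mathfrak r_{k+1}\cap\mathfrak f_J=\mathfrak r_k\cap\mathfrak f_J$.*

*Proof.* For $k=1$, every $\theta_{ij}$ vanishes on $\mathfrak f_J$. Let $k\ge2$ and $y\in\mathfrak r_k\cap\mathfrak f_J$. We must show that $\theta_{ij}(y)\in T_k$, and we may assume $i,j\in J$.

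The element $\theta_{ij}(y)$ lies in $\mathfrak f_{J\setminus\{i\}}\otimes\mathfrak f_{J\setminus\{j\}}$. It maps to zero in $L_{k-1}\otimes L_{k-1}$, because $y\in\mathfrak r_k$. By induction, the map $L_k\to L_{k-1}$ is injective on the image of $\mathfrak f_{J\setminus\{i\}}$ and on the image of $\mathfrak f_{J\setminus\{j\}}$. So $\theta_{ij}(y)$ also maps to zero in $L_k\otimes L_k$. ∎

**Lemma 6.3.** *Let $i\ne j$. If $a\in\rho_iL\cap\ker\rho_j$ and $b\in\rho_jL\cap\ker\rho_i$ are nonzero, then $[a,b]\ne0$.*

*Proof.* By symmetry, assume $i<j$. Lift $a$ to an element $\tilde a\in\mathfrak f$ whose multidegrees all satisfy $\gamma_i=0$ and $1\le\gamma_j\le2^{r-1}<p$. Lift $b$ to $\tilde b$ in the same way, with $i$ and $j$ exchanged.

By Lemma 6.2 with $k=r-1$, neither lift lies in $\mathfrak r_{r-1}$. The map $\partial_j$ multiplies each component of $\tilde a$ by a nonzero scalar, and $\mathfrak r_{r-1}$ is graded. So $\partial_j\tilde a\notin\mathfrak r_{r-1}$. Likewise $\partial_i\tilde b\notin\mathfrak r_{r-1}$.

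We have $\theta_{ij}(\tilde a)=\theta_{ij}(\tilde b)=0$ and $\varphi(\tilde b)=0$. Thus (6) gives
$$\theta_{ij}([\tilde a,\tilde b])=\partial_j\tilde a\otimes\partial_i\tilde b\notin T_{r-1}.$$
Hence $[\tilde a,\tilde b]\notin\mathfrak r_r$. ∎

### 6.2. The graph

The Lie algebra $L$ is nilpotent of class less than $p$. We apply the Lazard correspondence [Kh, Chapters 9–10]. The Baker–Campbell–Hausdorff formula makes the set $L$ into a group $\Gamma$. Subalgebras are subgroups, Lie endomorphisms are group endomorphisms, and two elements commute in $\Gamma$ exactly when their bracket is zero.

So the $\rho_i$ are commuting retractions of $\Gamma$ onto the subgroups $\Gamma_i=\rho_i(\Gamma)$. Each $\Gamma_i$ is stable under every $\rho_j$. The grading shows that $\bigcap_i\Gamma_i$ is trivial, and that $\bigcap_{j\ne i}\Gamma_j=\mathbb F_pe_i$ has order $p$.

Let $G_r$ have vertex set $\bigsqcup_{i=1}^r\Gamma/\Gamma_i$, and join two cosets by an edge when they are disjoint. A coset of $\Gamma_i$ is said to have *type* $i$.

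**Size.** We have $|\Gamma_i|\ge p>r$. By (7), the number of vertices is at most
$$|\Gamma|=p^{\dim L}\le2^{r\dim L}\le2^{r^{3\cdot2^{r-1}}}.$$

**Regularity.** Distinct cosets of the same type are adjacent. So independent sets have at most $r$ elements, and $\operatorname{reg}(G_r)\le r$ by (1).

The sets $\sigma_g=\{g\Gamma_1,\dots,g\Gamma_r\}$, for $g\in\Gamma$, are $|\Gamma|$ distinct faces of $\operatorname{Ind}(G_r)$ of dimension $r-1$. The face obtained from $\sigma_g$ by omitting type $i$ depends only on the coset $g\bigcap_{j\ne i}\Gamma_j$. So the $\sigma_g$ have at most $r|\Gamma|/p<|\Gamma|$ faces of codimension one in total.

Over any field, some nonzero linear combination of the $\sigma_g$ is therefore a cycle. It is not a boundary, since there are no faces of dimension $r$. Hence $\widetilde H_{r-1}(G_r)\ne0$, and $\operatorname{reg}(G_r)=r$.

**Gap-freeness.** For $s,t\in[r]$, possibly equal, every $g\in\Gamma$ has an *$(s,t)$-factorization*
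$$g=uhw,\qquad u\in\Gamma_s,\quad w\in\Gamma_t,\quad\rho_s(h)=\rho_t(h)=1.$$
To obtain it, take $u=\rho_s(g)$, $w=\rho_t(u^{-1}g)$ and $h=u^{-1}gw^{-1}$. If $g$ lies in some $\Gamma_q$, then so do $u$, $h$ and $w$.

Suppose that the edges $AC$ and $BD$ form an induced matching, where the cosets $A,B,C,D$ have types $i,j,k,l$ respectively. Then $A\cap C=B\cap D=\emptyset$, and we can choose
$$g_1\in D\cap A,\qquad g_2\in A\cap B,\qquad g_3\in B\cap C,\qquad g_4\in C\cap D.$$
Since $A$ and $B$ are distinct vertices that intersect, $i\ne j$.

Put $b=g_2^{-1}g_3\in\Gamma_j$ and $b'=g_1^{-1}g_4\in\Gamma_l$. Take the $(i,k)$-factorization $b=uhw$. Replace $g_2$ by $g_2u\in A\cap B$ and $g_3$ by $g_3w^{-1}\in B\cap C$. This replaces $b$ by $h$. Doing the same with $b'$, $g_1$ and $g_4$, we may assume that
$$b,b'\in\ker\rho_i\cap\ker\rho_k.$$

Put $a=g_1^{-1}g_2\in\Gamma_i$ and $a'=g_4^{-1}g_3\in\Gamma_k$, so that $ab=b'a'$. Applying $\rho_i$ gives $a=\rho_i(a')\in\Gamma_k$. Applying $\rho_k$ then gives $a=a'$. Thus $ab=b'a$.

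Now let $a=uhw$ be the $(l,j)$-factorization of $a$. Then $h\in\Gamma_i$ and $\rho_j(h)=\rho_l(h)=1$. Put
$$\beta=wbw^{-1}\in\Gamma_j\cap\ker\rho_i,\qquad\beta'=u^{-1}b'u\in\Gamma_l.$$
The relation $ab=b'a$ becomes $h\beta=\beta'h$. Applying $\rho_j$ gives $\beta=\rho_j(\beta')\in\Gamma_l$. Applying $\rho_l$ then gives $\beta=\beta'$.

So $h\in\Gamma_i\cap\ker\rho_j$ commutes with $\beta\in\Gamma_j\cap\ker\rho_i$. By Lemma 6.3, one of them is trivial.

- If $\beta=1$, then $b=1$, so $g_2=g_3\in A\cap C$.
- If $h=1$, then $a=uw$, so $g_1u=g_2w^{-1}\in D\cap B$.

Both cases are contradictions. Hence $G_r$ is gap-free, and Theorem 4 is proved. ∎
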